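# A short proof that curve shortening flow in a force field shrinks sufficiently convex curves to round points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuthbertson, Wheeler and Wheeler showed that sufficiently convex curves moving by curve shortening flow in an ambient force field shrink to round points. We give a short, self-contained proof of their theorem, including exponential convergence in $C^\infty$. We keep their curvature threshold and remove or weaken their length hypothesis. The main tool is Gage's inequality with a better constant, which reduces roundness to one ordinary differential inequality.

## 1. Introduction

Consider a smooth family of closed plane curves $\gamma(\cdot,t)$, embedded at $t=0$, that satisfies

$$
\partial_t\gamma\cdot\nu=\sigma_1k+\sigma_2+V(\gamma)\cdot\nu . \tag{1}
$$

Here $\nu$ is the inward unit normal, $k$ is the curvature, $\sigma_1>0$, $\sigma_2\in\mathbb R$, and $V$ is a smooth vector field on $\mathbb R^2$. Throughout, $[0,T)$ is the maximal interval of existence, $L$ is the length and $A$ is the enclosed area. When $k>0$, we write $X(\theta,t)$ for the point with outward normal $n(\theta)=(\cos\theta,\sin\theta)$.

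Let $U=B_{R_0}(0)$ with $0<R_0\le\infty$, and let $J$ be rotation by $\pi/2$. Assume that on $U$

$$
|V|\le C_0,\qquad |DV|\le C_1,\qquad |D^2V(e,e)\cdot Je|\le C_2\quad\text{for all unit vectors }e .
$$

Put $\sigma_2^-=\max\{-\sigma_2,0\}$ and $R(y)=\sup_{B_y(0)}|V|$. Let $K\ge0$ be the largest real root of

$$
P(y)=\sigma_1y^3-\sigma_2^-y^2-3C_1y-C_2 .
$$

**Theorem 1.** *Let $\gamma$ solve (1), with $\gamma_0=\gamma(\cdot,0)$ contained in $U$ and $\min k(\cdot,0)>K$. Assume one of the following.*

- **(a)** *$R_0=\infty$.*
- **(b)** *$R_0<\sigma_1/(|\sigma_2|+C_0)$.*
- **(c)** *$R$ is Lipschitz, $A(\gamma_0)\le1$, $\sigma_2^-L(\gamma_0)\le\pi\sigma_1$, and $R_0\ge x(1/(\pi\sigma_1))$, where $x'=|\sigma_2|+R(x)$ and $x(0)\ge\max|\gamma_0|$.*
- **(d)** *$\sigma_1\min k(\cdot,0)\ge|\sigma_2|+C_0$.*

*Then $T<\infty$, and the curves remain in $U$ and have $k>K$. They shrink to a point $\mathcal O$, and for every $m\geq 0$*

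$$
\left\|\frac{X(\cdot,t)-\mathcal O}{\sqrt{2(T-t)}}-\sqrt{\sigma_1}\,n\right\|_{C^m(S^1)}=O\big((T-t)^{1/20}\big). \tag{2}
$$

In the rescaled time defined by $t=T(1-e^{-2\hat t})$, the right side of (2) is $O(e^{-\hat t/10})$. We have not optimised this rate.

Theorem 1 contains the main theorem of Cuthbertson, Wheeler and Wheeler [5, Theorem 1.2]. They assert this convergence under confinement conditions (a), (b) or (c), for a suitable curvature threshold and a suitable length bound $L(\gamma_0)<M$. That statement already follows from (d), with threshold $\max\{K,(|\sigma_2|+C_0)/\sigma_1\}$ and $M=\infty$.

Cases (a)–(c) also recover their explicit constants. Our $K$ is theirs. In (a) and (b) we need no length bound. In (c) our bound $\pi\sigma_1/\sigma_2^-$ is larger than their $M$.

We deduce Theorem 1 from a statement in which the form of the force plays no role.

**Theorem 2.** *Let $g$ be a smooth function on $\mathbb R^2\times S^1$. Let embedded closed curves with $k>0$ move with inward normal speed*

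$$
F=k+g(X,\theta)
$$

*on a maximal interval $[0,T)$. If $T<\infty$ and the curves stay in a bounded set, then (2) holds with $\sigma_1=1$ for some point $\mathcal O$.*

### Previous work

The unforced case is the theorem of Gage and Hamilton [8], which builds on work of Gage [6, 7]. Andrews and Bryan [1] gave a direct proof for the unforced flow by a two-point maximum principle. For constant forcing, see Chou and Zhu [4] and He, Wheeler and Wheeler [9].

For general $V$, the only earlier proof we know is that of [5]. It adapts the geometric, integral and pointwise estimates of Gage and Hamilton, and controls the speed by Sturmian zero counting. It then proves an entropy bound and two-sided curvature bounds for the rescaled flow. It ends with a Huisken-type monotonicity formula, a compactness argument and the Abresch–Langer classification.

### What is new

Our proof uses no entropy, zero counting, Gaussian monotonicity formula, compactness argument or classification of self-similar solutions. They are replaced by the following inequality for convex curves (Lemma 3):

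$$
\frac{L}{4\pi^2}\int k^2\,ds-1\ \ge\ \frac43\left(\frac{L^2}{4\pi A}-1\right). \tag{3}
$$

With $1$ in place of $4/3$, this is Gage's inequality [6]. The constant $1$ is exactly borderline: inserted into the flow, it gives only a bounded isoperimetric ratio. Gage [7] improved it by a non-explicit factor to obtain convergence without a rate. Any fixed constant above $1$ makes the isoperimetric deficit decay like a higher power of $T-t$ than the area, with room to absorb any bounded force. We have not found (3) in the literature.

The other ingredients are classical, and we prove them in the form needed. They are Tso's curvature bound [12], Bernstein-type derivative estimates, and Hurwitz's Fourier formula for the deficit [10]. Nagasawa and Nakamura [11] also use Hurwitz's formula to pass from the deficit to the curvature. From parabolic theory we use only the maximum principle and short-time existence from a smooth closed immersed curve (see [2, 4]).

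## 2. Gage's inequality with a better constant

Take an embedded closed curve with $k>0$. Put $\tau=n_\theta$ and $r=1/k$, and let $h=X\cdot n$ be the support function. Then

$$
X=hn+h_\theta\tau,\qquad X_\theta=r\tau,\qquad r=h_{\theta\theta}+h .
$$

Write $\langle\cdot\rangle$ for the mean over $\theta$, and set

$$
\rho=\frac L{2\pi}=\langle r\rangle=\langle h\rangle,\qquad 
a=\frac A\pi=\langle hr\rangle,\qquad 
\Delta=\rho^2-a,\qquad Z=\rho\langle k\rangle-1 .
$$

The isoperimetric inequality says that $\Delta\ge0$.

**Lemma 3.** *We have $Z\ge\dfrac{4\Delta}{3a}$. Equivalently, $\langle k\rangle\ge\dfrac{4\rho}{3a}-\dfrac1{3\rho}$.*

*Proof.* First let $h$ be any positive, $\pi$-periodic, $C^1$ and piecewise smooth function with $r=h_{\theta\theta}+h>0$. Write $h=\rho+\sum_{j\ne0}h_je^{2ij\theta}$. Since $a=\langle h^2-h_\theta^2\rangle$,

$$
\Delta=\sum_{j\ne0}(4j^2-1)|h_j|^2 .
$$

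Parseval's identity, and Cauchy–Schwarz with $\sum_{j\ne0}(4j^2-1)^{-1}=1$, give

$$
\langle(h-\rho)^2\rangle\le\Delta/3,\qquad (h-\rho)^2\le\Delta .
$$

The second bound is Bonnesen's inequality for symmetric curves. It implies $h\le2\rho$. Define $f>0$ by

$$
f^2=2\rho h-a=h^2+\Delta-(h-\rho)^2 .
$$

Then $h\le f\le2\rho$, so

$$
\langle f\rangle-\rho=\left\langle\frac{\Delta-(h-\rho)^2}{f+h}\right\rangle\ge\frac{\Delta-\Delta/3}{4\rho}=\frac{\Delta}{6\rho}.
$$

Also $\langle f^2r\rangle=2\rho a-a\rho=\rho a$. By Cauchy–Schwarz,

$$
\rho a\langle k\rangle=\langle f^2r\rangle\langle 1/r\rangle\ge\langle f\rangle^2\ge\rho^2+\frac\Delta3=a+\frac43\Delta .
$$

This proves the $\pi$-periodic case.

For a general curve, the intermediate value theorem gives $\theta_0$ with $\int_{\theta_0}^{\theta_0+\pi}r\,d\theta=\pi\rho$. Put the origin at the midpoint of $X(\theta_0)$ and $X(\theta_0+\pi)$. Then $h>0$, and each of $h=X\cdot n$ and $h_\theta=X\cdot\tau$ takes equal values at these two angles.

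Each half of $h$ therefore extends $\pi$-periodically to a function of the kind just treated. Both extensions have mean $\rho$. Their values of $a$ and of $\langle k\rangle$ average to those of the original curve. Average the two inequalities, in their second form, and use the convexity of $a\mapsto1/a$. ∎

The halving argument is due to Gage [6], and the length-bisecting version appears in [3]. Gage applies Cauchy–Schwarz with the weight $h$. The gain here comes from the larger weight $f$.

## 3. Curvature estimates

In Sections 3 and 4 we assume the hypotheses of Theorem 2. After cutting off $g$ far from the curves, we may assume that $g$ and each of its derivatives are bounded. Let $G=\sup|g|$, and let $\nabla g$ be the gradient in the position variable. Constants $C$ may depend on $g$, on the solution and on an order of differentiation, but never on time.

At fixed $\theta$ we have $h_t=-F$. Hence $r_t=-(F_{\theta\theta}+F)$, and

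$$
X_t=-Fn-F_\theta\tau,\qquad F_t=k^2(F_{\theta\theta}+F)+\nabla g\cdot X_t , \tag{4}
$$

$$
\rho'=-\langle F\rangle,\qquad a'=-2\langle Fr\rangle=-2-2\langle gr\rangle . \tag{5}
$$

In particular $\rho'\le G$, so $\rho\le C$, and $|a'+2|\le2G\rho$.

**Lemma 4.** *For $t\in[T/2,T)$ we have $k\le C\rho^3/a^2$.*

*Proof.* Fix $t_1\in[T/2,T)$. Let $3b$ be the inradius at time $t_1$, and put the origin at the centre of an inscribed disc of that radius. The inward normal segments of length $3b$ cover the convex region, so $A\le3bL$. Thus $a/(6\rho)\le b\le\rho$ at time $t_1$.

Choose $\varepsilon>0$, independently of $t_1$, with $\varepsilon G\le1$ and $\varepsilon\sup\rho\le T/2$. Put $t_0=t_1-\varepsilon b\ge0$. Since $h_t\le G$, we have $h\ge2b$ on $[t_0,t_1]$. So the origin is enclosed during this interval, and $|X|\le L\le C$.

Let $Q=F/(h-b)$. We claim that

$$
(t-t_0)Q\le C/b\qquad\text{on }S^1\times[t_0,t_1].
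$$

Since $b\le C$, we may assume that the maximum of $(t-t_0)Q$ exceeds $1$. At the maximum point,

$$
Q>0,\qquad Q_\theta=0,\qquad Q_{\theta\theta}\le0,\qquad Q_t\ge-\frac{Q}{t-t_0}\ge-Q^2 .
$$

Differentiating $F=(h-b)Q$ there gives

$$
F_t\ge-2FQ,\qquad F_{\theta\theta}+F\le(r-b)Q,\qquad X_t=-Q\,(X-bn).
$$

Insert these in (4) and divide by $Q$:

$$
bk^2\le k+2F+C\le3k+C .
$$

So at this point $k\le C/b$, and hence $Q\le C/b^2$. As $t-t_0\le\varepsilon b$, the claim follows.

At $t=t_1$ the claim gives $F\le Ch/b^2\le C\rho/b^2\le C\rho^3/a^2$. Finally $k\le F+G$, and $G$ can be absorbed because $\rho^3/a^2\ge1/\rho\ge1/C$. ∎

For derivative estimates we use the parametrisation with purely normal velocity $\gamma_t=F\nu$. With $s$ denoting arclength, the standard formulas are

$$
k_t=F_{ss}+k^2F,\qquad \partial_t\partial_s=\partial_s\partial_t+kF\,\partial_s . \tag{6}
$$

**Lemma 5.** *Let $0<\mu\le1$ and $\mu^2\le t_1<T$. If $k\le\Lambda/\mu$ on $[t_1-\mu^2,t_1]$, then at time $t_1$*

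$$
|\partial_s^mk|\le C(m,\Lambda,g)\,\mu^{-m-1}\qquad\text{for all }m .
$$

*Proof.* Parabolic dilation by $1/\mu$ replaces $g$ by $\mu g(\mu\,\cdot,\theta)$, which obeys the same derivative bounds. So we may assume that $\mu=1$ and that the time interval is $[0,1]$.

Write $k_m=\partial_s^mk$. Let $E_m$ denote any polynomial in $k_0,\dots,k_m$ whose coefficients are functions of $(\gamma,\theta)$ that are bounded together with each of their derivatives. Since $\gamma_s=\tau$ and $\theta_s=k$, we have $\partial_sE_m=E_mk_{m+1}+E_m$.

Let $\beta$ be the partial derivative of $g$ in its angle variable, evaluated along the curve. Set $H=\partial_t-\partial_s^2-\beta\partial_s$. By (6),

$$
Hk=E_0,\qquad Hk_{m+1}=\partial_s(Hk_m)+(kF+\beta_s)k_{m+1}.
$$

By induction, $Hk_m=E_{m-1}k_m+E_{m-1}$ for $m\ge1$.

Suppose $k_0,\dots,k_{m-1}$ are bounded on $[t',1]$ for some $t'<1$. Then $W=(t-t')k_m^2+Bk_{m-1}^2$ satisfies

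$$
HW\le C(1+k_m^2)+CB-2Bk_m^2 ,
$$

with $C$ independent of $B$. For $B=C$ the right side is bounded above, so the maximum principle bounds $W$. Thus $k_m$ is bounded on $[(1+t')/2,1]$, and induction on $m$ finishes the proof. ∎

## 4. Proof of Theorem 2

**Step 1. The area tends to zero.** Since $|a'|\le C$, the function $a$ has a limit at $T$. Suppose the limit is positive. Then Lemmas 4 and 5 bound $k$ and all its arclength derivatives up to time $T$.

The usual continuation argument now applies. In the normal parametrisation $\gamma(u,t)$, the equations $\gamma_t=F\nu$ and $\partial_t\log|\gamma_u|=-kF$ show that $\gamma$ converges smoothly to an immersion. The flow can be restarted from it, contradicting maximality. Hence $a\to0$, and so $a\le C(T-t)$.

**Step 2. The deficit decays faster than the area.** By (5),

$$
\Delta'=-2\langle F(\rho-r)\rangle=-2Z-2\langle g(\rho-r)\rangle .
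$$

Cauchy–Schwarz gives $\langle|\rho-r|\rangle^2\le\langle r\rangle\langle k(\rho-r)^2\rangle=\rho^2Z$. Using Lemma 3 in the last step, we obtain

$$
\Delta'\le-2Z+2G\rho\sqrt Z\le-\frac{15}8Z+8G^2\rho^2\le-\frac52\,\frac\Delta a+8G^2\rho^2 . \tag{7}
$$

Since $\rho$ is bounded and $\Delta\ge0$, (7) shows that $\Delta$ has a limit at $T$ and that $\int_0^T\Delta/a\,dt<\infty$. As $a\le C(T-t)$, the limit is zero. Hence $\rho^2=\Delta+a\to0$. It follows that $a'\to-2$ and $a/(T-t)\to2$.

Now substitute $\rho^2=\Delta+a$ in (7). Since $5/4>6/5$, for $t$ near $T$ we get

$$
\Delta'\le-\frac65\,\frac{\Delta}{T-t}+C(T-t).
$$

Thus $\big((T-t)^{-6/5}\Delta\big)'\le C(T-t)^{-1/5}$, which is integrable. So $\Delta\le C(T-t)^{6/5}$.

Put $\lambda=\sqrt{2(T-t)}$. Then $\rho\le C\lambda$, and integrating $|a'+2|\le2G\rho$ gives $a=\lambda^2+O(\lambda^3)$. Therefore

$$
\rho/\lambda=1+O(\lambda^{2/5}),\qquad \Delta/\rho^2=O(\lambda^{2/5}). \tag{8}
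$$

**Step 3. The rescaled curvature converges.** Lemma 4 now gives $k\le C/\lambda$. Since $\lambda$ is decreasing, Lemma 5 applies with $\mu=\lambda(t_1)$ for every $t_1$ near $T$. It gives $|\partial_s^mk|\le C\lambda^{-m-1}$.

Dilate the curve at time $t$ by $1/\rho$, so that it has length $2\pi$ and curvature $\kappa=\rho k$. Parametrise it anticlockwise with unit speed as

$$
z(u)=\sum_{j\in\mathbb Z} c_je^{iju}\in\mathbb C .
$$

Each derivative of $\kappa$ is bounded uniformly in $t$, and $z''=i\kappa z'$. So each derivative of $z$ is bounded. For every $N$, this gives $|c_j|\le C|j|^{-2N}$ when $j\ne0$.

The formulas for length and area read $\sum j^2|c_j|^2=1$ and $\sum j|c_j|^2=a/\rho^2$. Subtracting gives Hurwitz's identity

$$
\sum_j(j^2-j)|c_j|^2=\Delta/\rho^2 .
$$

By (8), $|c_j|\le C\lambda^{1/5}$ for $j\ne0,1$. The geometric mean of the two bounds on $c_j$ is

$$
|c_j|\le C\lambda^{1/10}|j|^{-N}\qquad(j\ne0,1).
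$$

From $z''-iz'=i(\kappa-1)z'$ we get

$$
\kappa-1=i\,\overline{z'}\sum_j(j^2-j)c_je^{iju}.
$$

The terms $j=0,1$ vanish, so $\kappa-1=O(\lambda^{1/10})$ in every $C^m$ norm in $u$. Since $\partial_\theta=\kappa^{-1}\partial_u$, the same holds in $\theta$. With (8), we conclude that

$$
\lambda k=1+O(\lambda^{1/10})\qquad\text{in every $C^m$ norm in }\theta. \tag{9}
$$

**Step 4. The rescaled curve converges.** Let $Y=X-\lambda n$. By (9),

$$
Y_\theta=(r-\lambda)\tau=O(\lambda^{11/10})\qquad\text{in every }C^m .
$$

The function $\theta\mapsto g(X,\theta)$ is bounded in $C^1$, and $\lambda'=-1/\lambda$. So (4) and (9) give, uniformly in $\theta$,

$$
Y_t=-(F-1/\lambda)\,n-F_\theta\tau=O(\lambda^{-9/10}).
$$

Integrating in time, $Y$ converges uniformly as $t\to T$, with error $O(\lambda^{11/10})$. The limit is a constant $\mathcal O$, because $Y_\theta\to0$. Hence

$$
\|X-\mathcal O-\lambda n\|_{C^m}=O(\lambda^{11/10}).
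$$

Dividing by $\lambda$ gives (2). ∎

## 5. Proof of Theorem 1

Replacing $(t,\sigma_2,V)$ by $(\sigma_1t,\ \sigma_2/\sigma_1,\ V/\sigma_1)$ reduces the hypotheses and the conclusion to the case $\sigma_1=1$. The flow then has the form in Theorem 2, with $g=\sigma_2-V\cdot n$. It remains to check convexity, finiteness of $T$ and confinement.

Let $[0,T_*)\subset[0,T)$ be the largest interval on which the curves lie in $U$ and have $k>K$. On this interval they have positive curvature and turning number one, so they are embedded and convex.

**Convexity and finite time.** Inserting $F=k+\sigma_2+V\cdot\nu$ in (6) gives

$$
k_t=k_{ss}-(V\cdot\tau)k_s+k^3+\sigma_2k^2+k\,(D_\nu V\cdot\nu-2D_\tau V\cdot\tau)+D^2V(\tau,\tau)\cdot\nu .
$$

As in [5], evaluating at a spatial minimum gives $k_{\min}'\ge P(k_{\min})>0$ for almost every $t<T_*$. So $k_{\min}$ increases, and

$$
T_*\le\int_{k_{\min}(0)}^\infty\frac{dy}{P(y)}<\infty .
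$$

**Confinement.** Let $w(t)=\max|\gamma(\cdot,t)|$. It suffices to prove

$$
\sup_{t<T_*}w(t)<R_0 . \tag{10}
$$

Indeed, continuity then forces $T_*=T$, and Theorem 2 applies.

At a point farthest from the origin, $\nu=-\gamma/w$ and $k\ge1/w$. So for almost every $t<T_*$,

$$
w'\le-\max\{1/w,\ k_{\min}(0)\}+|\sigma_2|+R(w),\qquad R(w)\le C_0 . \tag{11}
$$

In case (a), $w$ grows at most linearly. In cases (b) and (d), $w$ is nonincreasing. So (10) holds in these three cases. This already proves [5, Theorem 1.2] as stated. The rest is needed only for the explicit constants in (c).

**Case (c).** We may assume $R_0<\infty$. Let $\ell>0$ be a Lipschitz constant for $R$. By (11), $(x-w)'\ge1/R_0-\ell|x-w|$. Since $x(0)\ge w(0)$,

$$
w(t)\le x(t)-\frac{1-e^{-\ell t}}{\ell R_0}.
$$

As $x\le R_0$ on $[0,1/\pi]$, (10) follows once we show that $T_*\le1/\pi$.

Integration by parts and the divergence theorem give

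$$
\langle V\cdot n\rangle=\langle r\,D_\tau V\cdot\tau\rangle\le C_1\rho,\qquad \langle r\,V\cdot n\rangle\le C_1a\le C_1\rho^2 .
$$

Put $\eta=\sigma_2^-\rho+C_1\rho^2$. Lemma 3 gives $\langle k\rangle\ge\rho/a\ge1/\rho$, so (5) yields

$$
a'\le-2(1-\eta),\qquad \rho'\le-(1-\eta)\rho/a .
$$

Since $1/\rho\ge k_{\min}>K$, we have $P(1/\rho)>0$, and hence $\sigma_2^-\rho+3C_1\rho^2<1$. Thus $\eta<1$ and $\rho$ decreases. Together with the hypothesis $\sigma_2^-\rho(0)\le1/2$, the same inequality gives $\eta(0)\le2/3$. Therefore

$$
\eta\le q:=\frac{2\rho}{3\rho(0)} .
$$

Let $\phi(q)=\sum_{j\ge0}q^j/(j+2)$, so that $2\phi+q\phi'=1/(1-q)$. Then

$$
\frac{d}{dt}\big(a\,\phi(q)\big)\le-(1-q)\big(2\phi(q)+q\phi'(q)\big)=-1 .
$$

Finally $a(0)\le1/\pi$ and $\phi(2/3)=\frac94\log3-\frac32<1$. Hence $T_*\le a(0)\phi(2/3)<1/\pi$. ∎
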